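\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}

\title{A phase transition in the number of generalized Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $[n]$ is an $\alpha$-generalized Sidon set if it contains at most $\alpha$ nontrivial solutions of $a+b=c+d$. Balogh and Li showed that there are $2^{\Theta(\sqrt n)}$ such sets when $\alpha=O(n/\log^5n)$. We prove that, uniformly in $\alpha\ge0$, their number is
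\[
5^{(1/2+o(1))\sqrt n}+\exp\bigl(n\Psi(\alpha/n^3)+O(\log^Cn)\bigr),
\]
where $\Psi$ is given by an entropy maximization problem on $[0,1]$. The second term takes over at the sharp threshold $\mu n/(\log_5n)^4$, where $\mu=0.5746\ldots$ is the $L^2$ autoconvolution constant. Above the threshold, the logarithm of the count is thus determined up to an additive polylogarithmic error. As $\alpha$ increases through the threshold, the size of a typical set drops from $(2/5+o(1))\sqrt n$ to $\Theta(\sqrt n/\log n)$.
\end{abstract}

\section{Introduction}

A \emph{Sidon 4-tuple} is an ordered quadruple $(a,b,c,d)$ of integers such that $a+b=c+d$ and $\{a,b\}\cap\{c,d\}=\emptyset$. We write $Q(A)$ for the number of these in a set $A$, so $A$ is a \emph{Sidon set} when $Q(A)=0$. The problem of counting the Sidon subsets of $[n]$ goes back to Cameron and Erd\H os \cite{CE}. Upper bounds of the form $2^{O(\sqrt n)}$ were obtained by Kohayakawa, Lee, R\"odl and Samotij \cite{KLRS} and by Saxton and Thomason \cite{ST,ST2}. The latter authors also constructed $5^{(1/2+o(1))\sqrt n}$ Sidon sets, and Yang \cite{Y} recently proved the matching upper bound.

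Let $\cG_n(\alpha)=\{A\subseteq[n]:Q(A)\le\alpha\}$ be the family of \emph{$\alpha$-generalized Sidon sets}. For $\alpha=n/(\log_2n)^4$, Balogh and Li \cite{BL} bounded the sizes of two restricted subfamilies of $\cG_n(\alpha)$ by $2^{180\sqrt n}$. They deduced that $|\cG_n(\alpha)|=2^{\Theta(\sqrt n)}$ for $\alpha=O(n/\log^5n)$, and conjectured the same for $\alpha=\Theta(n/\log^4n)$. For $\alpha=n/\log^jn$ with $j=1,2,3,4$, their upper and lower bounds on $\log|\cG_n(\alpha)|$ differ by a factor of order $\log^{1/4}n$.

We give one formula that covers every $\alpha$. Let $h(x)=-x\log x-(1-x)\log(1-x)$, and put
\[
\Psi(t)=\sup\Bigl\{\int_0^1h(g(x))\,dx\ :\ g\colon[0,1]\to[0,1]\text{ measurable},\ \|g*g\|_2^2\le t\Bigr\}.
\]

\begin{thm}\label{main}
There is an absolute constant $C$ such that, as $n\to\infty$ and uniformly in $\alpha\ge0$,
\[
|\cG_n(\alpha)|=5^{(1/2+o(1))\sqrt n}+\exp\bigl(n\Psi(\alpha/n^3)+O(\log^Cn)\bigr).
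\]
\end{thm}

Let $\mu$ be the infimum of $\|f*f\|_2^2$ over probability densities $f$ on $[0,1]$. The computations of White \cite{W} give $\mu=0.5746\ldots$; we do not use this value. We check in Section~\ref{ent} that
\begin{equation}\label{psi}
\Psi(t)=\bigl(\tfrac14+o(1)\bigr)(t/\mu)^{1/4}\log(1/t)\qquad(t\to0).
\end{equation}
Hence the two terms in Theorem~\ref{main} change places at
\[
\alpha_c=\frac{\mu n}{(\log_5n)^4}.
\]
Our second result describes typical sets on either side of $\alpha_c$. Let $p\colon[n]\to[0,1]$ be the unique maximizer of $\sum_vh(p(v))$ subject to $\|p*p\|_2^2\le\alpha$. Let $R$ be the random set that contains each $v\in[n]$ independently with probability $p(v)$.

\begin{thm}\label{phase}
There is an absolute constant $C$ such that the following hold for every fixed $\eps\in(0,1)$.
\begin{enumerate}
\item[\upshape(i)] If $0\le\alpha\le(1-\eps)\alpha_c$, then $|\cG_n(\alpha)|=5^{(1/2+o(1))\sqrt n}$, and almost all members of $\cG_n(\alpha)$ have $(2/5+o(1))\sqrt n$ elements.
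\item[\upshape(ii)] If $\alpha\ge(1+\eps)\alpha_c$, then
\[
\log|\cG_n(\alpha)|=n\Psi(\alpha/n^3)+O(\log^Cn).
\]
Every property that $R$ has with probability at least $1-\exp(-\log^Cn)$ holds for almost all members of $\cG_n(\alpha)$. If also $\alpha=o(n^3)$, then almost all members have $(1+o(1))(\alpha n/\mu)^{1/4}$ elements.
\end{enumerate}
\end{thm}

So a slight relaxation of the constraint near $\alpha_c$ makes a typical set smaller by a factor of order $\log n$. Keeping only the leading terms in Theorem~\ref{main} settles the conjecture of Balogh and Li and closes the gaps mentioned above.

\begin{cor}
For $1\le\alpha=o(n^3)$,
\[
\log|\cG_n(\alpha)|=(1+o(1))\max\Bigl\{\frac{\log5}2\sqrt n,\ \frac14\Bigl(\frac{\alpha n}\mu\Bigr)^{1/4}\log\frac{n^3}\alpha\Bigr\}.
\]
\end{cor}

The upper bound is proved in two stages. Revealing a random sample of a set gives a rough comparison with $R$. A lower tail estimate for the nonlinear part of $Q(R)$ then reduces the error to a power of $\log n$. The first stage uses the multigraph of differences of the sample, as in \cite{KLRS,BL}, which originates with Kleitman and Winston \cite{KW}. We analyse it by the pinning method of Montanari \cite{Mo} and of Raghavendra and Tan \cite{RT}. Conditioning of this kind was applied to mean-field approximations in \cite{JKR}, and to the leading order of lower tails by Kozma and Samotij \cite{KS}. Sets of size $\Theta(\sqrt n)$ need a separate argument, for which we adapt Yang's method \cite{Y} to sets with $o(n)$ Sidon 4-tuples. In particular, the use of small parts and of a weighted Erd\H os--Tur\'an inequality in Lemma~\ref{inside} is taken from \cite{Y}.

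Section~\ref{tools} studies the entropy problem and proves the sampling lemma. Section~\ref{ld} compares $\cG_n(\alpha)$ with $R$, and Section~\ref{cont} treats sets of size $\Theta(\sqrt n)$. Both theorems are proved in Section~\ref{count}, and Section~\ref{rem} states what remains open. Logarithms are natural unless a base is shown, and $n$ is always sufficiently large.

\section{Entropy and probabilistic tools}\label{tools}

We identify sets with their indicator functions. For finitely supported $f\colon\ZZ\to\mathbb R$, let $\tilde f(v)=f(-v)$ and $\hat f(\xi)=\sum_vf(v)e^{-2\pi iv\xi}$, where $\xi\in\mathbb R/\ZZ$. The energy
\[
E(f)=\sum_{a+b=c+d}f(a)f(b)f(c)f(d)=\|f*f\|_2^2=\|\hat f\|_4^4
\]
is convex, and $Q(A)=E(A)-2|A|^2+|A|$. For $f$ with values in $[0,1]$, put $S(f)=\sum_vh(f(v))$. Shannon entropy is denoted by $H$.

Until stated otherwise we assume that
\begin{equation}\label{range}
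n/\log^8n\le\alpha<E(\tfrac121_{[n]}),
\end{equation}
and we write
\[
\cG=\cG_n(\alpha),\qquad L=\log n,\qquad M=(\alpha n)^{1/4},\qquad D=M^3/n=\alpha/M.
\]
The notation $x\la y$ means $x\le L^Cy$ for an absolute constant $C$, and $\widetilde O(y)$ denotes a quantity $x$ with $|x|\la y$. Note that $M\ge\sqrt n/L^2$, $M^2\le L^4\alpha$ and $M\le L^4D$. By the Cauchy--Schwarz inequality, $E(f)\ge\|f\|_1^4/(2n)$ for nonnegative $f$ on $[n]$. Therefore every $A\in\cG$ satisfies
\begin{equation}\label{size}
|A|\le3\max\{M,\sqrt n\}\la M\qquad\text{and}\qquad E(A)\le\alpha+2|A|^2\la\alpha.
\end{equation}

\subsection{The entropy problem}\label{ent}

We first verify \eqref{psi}. An admissible $g$ has $\int g\le(t/\mu)^{1/4}$, so Jensen's inequality gives the upper bound. For the lower bound, truncation and renormalization provide a bounded density $f$ with $\|f*f\|_2^2\le\mu+\eps$, and we take $g=(t/(\mu+\eps))^{1/4}f$.

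Define $\Phi_n(t)=\max\{S(f):f\colon[n]\to[0,1],\ E(f)\le t\}$. This function is concave and nondecreasing, and $\Phi_n(0)=0$.

\begin{lemma}\label{disc}
We have $(n-1)\Psi(t/n^3)\le\Phi_n(t)\le n\Psi(t/n^3)$. Consequently,
\begin{equation}\label{stretch}
\Phi_{n+\ell}(t)\le\frac{n+\ell}{n-1}\,\Phi_n(t)\qquad(\ell\ge0).
\end{equation}
\end{lemma}

\begin{proof}
By scaling, $N\Psi(t/N^3)$ is the supremum of $\int h(g)$ over $[0,1]$-valued $g$ on an interval of length $N$ with $\|g*g\|_2^2\le t$. Given $f$ on $[n]$, let $g(x)=f(\lceil x\rceil)$. Then $g*g$ linearly interpolates a translate of $f*f$, so $\|g*g\|_2^2\le E(f)$ by convexity, as observed in \cite{W}. This proves the upper bound.

Conversely, given $g$ on $[1,n]$, let $f$ be the restriction of $g*\kappa$ to $\ZZ$, where $\kappa(x)=(1-|x|)_+$. Then $f$ is supported on $[n]$, and $S(f)\ge\int h(g)$ by Jensen's inequality. Poisson summation gives $\hat f(\xi)=\sum_j\hat\kappa(\xi+j)\hat g(\xi+j)$, where $\hat\kappa\ge0$ and $\sum_j\hat\kappa(\xi+j)=1$. Hence $E(f)\le\int_{\mathbb R}\hat\kappa|\hat g|^4\le\|g*g\|_2^2$. Since $\Psi$ is nondecreasing, the lower bound and \eqref{stretch} follow.
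\end{proof}

Write $\Phi=\Phi_n(\alpha)=S(p)$, so that $\Phi=n\Psi(\alpha/n^3)+O(1)$. By \eqref{range} we have $E(p)=\alpha$, and $0<p<1$ on $[n]$ because $h$ has infinite slope at $0$ and $1$. Thus there is a Lagrange multiplier $\beta>0$ such that the function
\[
u=4\beta\,p*p*\tilde p
\]
on $\ZZ$ equals $h'(p(v))=\log\frac{1-p(v)}{p(v)}$ at each $v\in[n]$. It follows that
\begin{equation}\label{prob}
\PP(R=A)=e^{-\Phi-X(A)},\qquad\text{where }X(A)=\langle u,1_A-p\rangle.
\end{equation}
We have $\|p\|_1\le2^{1/4}M$. Using $xh'(x)\le h(x)\le x\log(e/x)$ and Jensen's inequality, and testing the constant function $M/n$, we get
\begin{equation}\label{basic}
4\beta\alpha=\langle u,p\rangle\le\Phi\le ML,\qquad\beta D\le L/4,\qquad\Phi\ge ML/3\ \text{ if }M\le n^{2/3}.
\end{equation}
Put $\tau(s)=2\beta\sqrt\alpha\,(s-\sqrt\alpha)$. For finitely supported $f$ on $\ZZ$, H\"older's inequality gives $\langle u,f\rangle\le4\beta\alpha^{3/4}E(f)^{1/4}\le2\beta\alpha+2\beta\sqrt{\alpha E(f)}$. For $f\colon[n]\to[0,1]$, concavity gives $S(f)\le\Phi+\langle u,f-p\rangle$. Hence
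\begin{equation}\label{tangent}
\langle u,f-p\rangle\le\tau(\|f*f\|_2)\qquad\text{and}\qquad\Phi_n(s^2)\le\Phi+\tau(s)\quad(s\ge0).
\end{equation}

\begin{lemma}\label{reg}
We have $\|p\|_\infty\le\|\hat p\|_1\la M/n$ and $\|u\|_\infty\la\beta D\la1$. For $1\le\ell\le n$, we have $\|u-u(\cdot-\ell)\|_\infty\la\sqrt{\ell/n}$.
\end{lemma}

\begin{proof}
Let $p_\ell=p(\cdot-\ell)$. The function $(p+p_\ell)/2$ is supported on $[n+\ell]$ and has energy at most $\alpha$. Since $h''(x)\le-1/x$, inequality \eqref{stretch} yields
\[
\Phi+\frac{\|p-p_\ell\|_2^2}{8\|p\|_\infty}\le S\Bigl(\frac{p+p_\ell}2\Bigr)\le\Phi+\frac{\ell+1}{n-1}\Phi.
\]
Thus $\|p-p_\ell\|_2^2=O(\ell\|p\|_\infty ML/n)$. On the set $1/(4\ell)\le|\xi|\le1/(2\ell)$ we have $|1-e^{2\pi i\ell\xi}|\ge1$. By Parseval and Cauchy--Schwarz, the integral of $|\hat p|$ over this set is $O(\sqrt{\|p\|_\infty ML/n})$. Sum over powers of two $\ell\le n$, and use $|\hat p|\le2M$ for $|\xi|\le1/(2n)$. This gives
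\[
\|p\|_\infty\le\|\hat p\|_1\le2M/n+O\bigl(L\sqrt{\|p\|_\infty ML/n}\bigr),
\]
so $\|\hat p\|_1=O(L^3M/n)$. The other assertions follow from $\|u\|_\infty\le4\beta\|p\|_\infty\|p\|_1^2$ and $\|u-u(\cdot-\ell)\|_\infty\le4\beta\sqrt\alpha\,\|p-p_\ell\|_2$.
\end{proof}

\subsection{Sums of independent variables}

Let $\eta_i$ be independent random variables and let $t>0$. If they have mean zero, are bounded in absolute value by $K$, and have total variance at most $\sigma^2$, then Bernstein's inequality gives
\begin{equation}\label{bern}
\PP\Bigl(\sum\eta_i\ge t\Bigr)\le\exp\Bigl(-\frac{t^2}{2\sigma^2+Kt}\Bigr).
\end{equation}
Suppose instead only that $\lambda\eta_i\ge-1$ for some $\lambda>0$ and all $i$. Then Markov's inequality and the bound $e^{-x}\le1-x+x^2$ for $x\ge-1$ give
\begin{equation}\label{one}
\PP\Bigl(\sum(\eta_i-\EE\eta_i)\le-t\Bigr)\le\exp\Bigl(-\lambda t+\lambda^2\sum\EE\eta_i^2\Bigr).
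\end{equation}

\subsection{A sampling lemma}

Let $\cF\subseteq\cG$ be a nonempty family of $m$-element sets. Choose $A\in\cF$ uniformly, and list its elements in a uniformly random order $v_1,\dots,v_m$. Put
\[
U_k=\{v_1,\dots,v_k\},\qquad\pi_k(v)=\PP(v_{k+1}=v\mid U_k),\qquad\pi_k^\rho=\pi_k1_{\{\pi_k\le\rho\}}.
\]
Note that $(m-k)\pi_k=\EE[1_{A\setminus U_k}\mid U_k]$.

\begin{lemma}\label{sample}
Let $k_0$ be an integer with $n^{0.49}\le k_0\le m/3$, and let $\gamma=\alpha/(m(m-1)(m-2)(m-3))$. There is $k\in[k_0,2k_0)$ such that, for all $\rho,\sigma>0$ and $0<s\le1$,
\[
\frac1{k^2}\,\EE\|1_{U_k}*\pi_k^\rho\|_2^2\le\Bigl(1+s+\frac1\sigma\Bigr)\gamma+\frac\rho k+\frac{4L}{sk}\Bigl(\sigma\rho+\frac3{k^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $H_j=H(v_{j+1}\mid U_j)\in[0,L]$. By exchangeability, $H_j-H_{j+1}$ is the conditional mutual information of $v_{j+1}$ and $v_{j+2}$ given $U_j$. In particular it is nonnegative. Choose $k\in[k_0,2k_0)$ with $H_k-H_{k+1}\le2L/k$.

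Let $r(d)$ count the pairs in $U_k^2$ with difference $d$, and put $q=\sigma\rho k^2+3$. Define $F(d)=\min\{r(d),q\}$ for $d\ne0$ and $F(0)=0$, and let $\bar F=\sum_{v,v'}F(v-v')\pi_k(v)\pi_k(v')$. Since $\PP(v_1+v_2=v_3+v_4)\le\gamma$, we have $\EE F(v_{k+1}-v_{k+2})\le k^2\gamma$.

We use the variational inequality $\EE_\nu\psi\le\mathrm{KL}(\nu\|\nu')+\log\EE_{\nu'}e^\psi$. Take $\nu$ to be the law of $(v_{k+1},v_{k+2})$ given $U_k$, take $\nu'=\pi_k\otimes\pi_k$, and take $\psi(v,v')=-sF(v-v')/q$. As $e^{-sx}\le1-sx/(1+s)$ on $[0,1]$, averaging over $U_k$ gives
\[
\EE\bar F\le(1+s)\Bigl(k^2\gamma+\frac{2qL}{sk}\Bigr).
\]

A representation of $d\ne0$ shares an element with at most two others. So $\sum_{d\ne0}r(d)(r(d)-3)_+$ is at most the number of Sidon 4-tuples in $U_k$ with distinct entries, whose mean is at most $k^4\gamma$. It follows that $\EE\sum_{d\ne0}(r(d)-q)_+\le k^4\gamma/q$. Finally, $\sum_v\pi_k^\rho(v)\pi_k^\rho(v-d)\le\rho$ for each $d$, and hence
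\[
\|1_{U_k}*\pi_k^\rho\|_2^2\le\bar F+k\rho+\rho\sum_{d\ne0}(r(d)-q)_+.
\]
Take expectations and divide by $k^2$.
\end{proof}

\begin{cor}\label{light}
Let $\Gamma=M^2/m^2$.
\begin{enumerate}
\item[\upshape(a)] Let $k$ be given by Lemma~\ref{sample}, let $t\ge1$, and let $\rho=k/(nt)$. Then
\[
\EE\sum_v\pi_k^\rho(v)\log\frac{e\rho}{\pi_k(v)}=O(\Gamma L+t^{-1/4}).
\]
In particular, $\EE\|\pi_k^\rho\|_1=O(\Gamma L+t^{-1/4})$.
\item[\upshape(b)] There is an absolute constant $C_0\ge1$ such that, for $1\le k\le m$,
\[
H(U_k)\le k\log(C_0n/k^2)+C_0k\Gamma L+o(\sqrt n).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $\theta(t)=\EE\|\pi_k^{k/(nt)}\|_1$. The left side in Lemma~\ref{sample} is at least $\theta(t)^2/(2n)$. Take $s=1$ and $\sigma=\sqrt t/L$, and note that $\Gamma\ge L^{-4}/9$ by \eqref{size}. We obtain
\[
\theta(t)=O\bigl(\Gamma+(1+\Gamma\sqrt L)t^{-1/4}\bigr).
\]
The expectation in (a) equals $\theta(t)+\int_t^\infty\theta(x)\,dx/x$. Use the last estimate for $x\le n^2$, and the trivial bound $\theta(x)\le k/x$ for larger $x$. This proves (a).

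For $4n^{0.49}\le j<m$, apply (a) with $k_0=\lfloor j/3\rfloor$ and $t=1$. Since $H_j$ is nonincreasing, this gives $H_j\le\log(n/j)+O(1+\Gamma L)$. For smaller $j$, use $H_j\le L$. Now (b) follows from $H(U_k)=\sum_{j<k}H_j-\log k!$.
\end{proof}

\section{Large deviation lemmas}\label{ld}

By \eqref{prob}, at most $e^{\Phi+x}$ sets have $X(A)\le x$. Our task is therefore to show that $X$ is rarely large on $\cG$. The first lemma excludes very large values, and the second excludes the remaining values down to a power of $L$.

\begin{lemma}\label{rough}
Fix $B,K\ge3$. At most $\exp(\Phi-n^{1/3})$ sets $A\in\cG$ satisfy $|A|\le KM$ and $X(A)\ge M/L^B$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a family $\cF$ of such sets, all of one size $m$, with $\log|\cF|\ge\Phi-2n^{1/3}$. By convexity, $E(A)\ge\alpha+X(A)/\beta$. So \eqref{size} and \eqref{basic} give $X(A)\le2\beta m^2\le K^2nL/M$ on $\cF$, which forces $M\le\sqrt nL^B$. Hence $\Phi\ge ML/3$, and $m\ge M/4$ because $\log|\cF|\le mL$.

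Let $\delta=L^{-B'}$, where $B'\ge6$ is a constant that is large compared with $B$. Constants in $O(\cdot)$ may depend on $K$. Apply Lemma~\ref{sample} with $k_0=\lceil\delta m\rceil$, $s=1/\sigma=\delta$ and $\rho=\delta^5/m$. Write
\[
U=U_k,\qquad y=(m-k)\pi_k,\qquad f=(m-k)\pi_k^\rho,\qquad g=y-f,\qquad\zeta=\|g\|_1/M\le K.
\]
The quantity $T_0=\|\frac{m-k}k1_U*f\|_2$ satisfies
\[
\EE T_0^2\le(1+3\delta)\alpha+O(L\delta^2m^2)\le(1+4\delta)\alpha.
\]

We next replace $U$ by $y$, at the cost of smoothing. Let $\Delta$ be the maximum of $\bigl||U\cap J|/k-\pi_k(J)\bigr|$ over intervals $J$. By Hoeffding's inequality for sampling without replacement and a union bound,
\[
\EE\max_J\Bigl|\frac{|U\cap J|}k-\frac{|(A\setminus U)\cap J|}{m-k}\Bigr|=O(n^{-1/5}).
\]
Thus $\EE\Delta=O(n^{-1/5})$ by Jensen's inequality. For an integer $\ell\in[\delta n,n]$, let a prime on a function on $\ZZ$ denote convolution with the uniform distribution on $\{0,\dots,\ell-1\}$. Then $\|y'-\frac{m-k}k1_U'\|_2\le m\Delta\sqrt{2n}/\ell$. So, for all such $\ell$ simultaneously,
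\begin{equation}\label{T}
\|y'*f'\|_2\le T:=T_0+\frac{2m^2\Delta}{\delta\sqrt n},\qquad\text{and}\qquad\EE T\le(1+3\delta)\sqrt\alpha.
\end{equation}

We claim that $\EE\zeta=O(\delta)$. Let $\eps=\eps(K)\le1/K$ be a small positive constant. For each outcome of $U$, put
\[
z=\eps\zeta,\qquad\ell=\lceil\max\{\delta,z^{4/3}\}n\rceil,\qquad w=f'+\eps g'.
\]
Pointwise, $w*w\le y'*f'+\eps^2g'*g'$. Also $\|g'\|_2\le\|g\|_1/\sqrt\ell$. Therefore
\[
\|w*w\|_2\le T+z^2M^2/\sqrt\ell\le T+z^{4/3}\sqrt\alpha.
\]
Since $\|w\|_\infty\le m/\ell\le n^{-0.4}$, the derivative of $h$ is at least $L/3$ on $(0,\|w\|_\infty]$. Smoothing does not decrease $S$, so $S(w)\ge S(f)+zML/3$. On the other hand, $w$ is supported on $[n+\ell]$ and has mass at most $m$, so $S(w)\le mL$. Now \eqref{stretch}, \eqref{basic} and \eqref{tangent} give
\[
S(f)+\frac{zML}3\le S(w)\le\Phi_n(E(w))+\frac{\ell+1}{n+\ell}\,mL\le\Phi+\tau(T)+O\bigl((\delta+z^{4/3})ML\bigr).
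\]
As $z\le\eps K$, we may choose $\eps$ so that the term $O(z^{4/3}ML)$ is at most $zML/12$. The nonzero values of $g$ are at least $\delta^5/2$, so $S(g)\le\zeta M\log(2e/\delta^5)\le zML/12$. Since $S(y)=S(f)+S(g)$, we conclude that
\[
\Phi-2n^{1/3}\le\log|\cF|\le kL+\EE S(y)\le\Phi+O(\delta ML)-\eps ML\,\EE\zeta/6.
\]
This proves the claim.

Finally, take $\ell=\lceil\delta n\rceil$. By \eqref{T} and the claim,
\[
\EE\|y'*y'\|_2\le\EE T+mM\,\EE\zeta/\sqrt\ell\le(1+O(\sqrt\delta))\sqrt\alpha.
\]
Hence $\EE\langle u,y'-p\rangle\la\sqrt\delta M$ by \eqref{tangent}. Lemma~\ref{reg} gives $\langle u,y-y'\rangle\la\sqrt\delta M$ and $\langle u,1_U\rangle\la\delta M$. Adding these, $\EE X(A)=\EE\langle u,y+1_U-p\rangle\la\sqrt\delta M$. For large $B'$, this contradicts $X(A)\ge M/L^B$.
\end{proof}

\begin{lemma}\label{fine}
Let $B$ be a sufficiently large constant. If $L^B\le x\le M/L^B$, then
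\[
\PP\bigl(R\in\cG\text{ and }X(R)\ge x\bigr)\le e^{-2x}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=L^{B/4}$, so that $\Lambda^4\le x\le M/\Lambda^4$. The powers of $L$ hidden in $\la$ will not depend on $B$, so they are small compared with $\Lambda$.

We decouple the four variables. Write $R=R_1\cup\dots\cup R_4$, where the $R_i$ are independent and each contains $v$ independently with probability $p_0(v)=1-(1-p(v))^{1/4}\ge p(v)/4$. Put
\[
f_i=\frac p{p_0}1_{R_i},\qquad G_i=f_i-p,\qquad G=1_R-p,\qquad w=G_1*G_2*\tilde G_3,
\]
\[
Z=\langle w,G_4\rangle=\sum_{a+b=c+d}G_1(a)G_2(b)G_3(c)G_4(d).
\]
Then $0\le f_i\le4$, $\EE f_i=p$ and $\EE f_i^2\le4p$. Apply \eqref{bern} to real and imaginary parts on a grid of $n^3$ frequencies. With probability at least $1-e^{-5x}$, this gives
\begin{equation}\label{sup}
\|\hat G\|_\infty,\ \|\hat G_1\|_\infty,\ \|\hat G_2\|_\infty,\ \|\hat G_3\|_\infty=O(\sqrt{Mx}).
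\end{equation}

\medskip\noindent\textbf{Step 1: if $R\in\cG$, $X(R)\ge x$ and $G$ obeys \eqref{sup}, then $\beta\,\EE[Z\mid R]\le-x/2$.}
Integrate the pointwise inequality
\[
|\hat p+\hat G|^4\ge|\hat p|^4+4|\hat p|^2\operatorname{Re}(\overline{\hat p}\,\hat G)+|\hat G|^4-4|\hat p||\hat G|^3.
\]
By \eqref{size} and Lemma~\ref{reg}, we get
\begin{equation}\label{step1}
\alpha+2|R|^2\ge E(R)\ge\alpha+x/\beta+E(G)-\widetilde O(Dx/\Lambda^2).
\end{equation}
Let $Z_0$ be the part of the sum $E(G)$ that comes from solutions with four distinct entries. Note that $\|G\|_1\la M$. Solutions with $\{a,b\}=\{c,d\}$ contribute $2\|G\|_2^4-\|G\|_4^4\ge2|R|^2-\widetilde O(D)$, because $\|G\|_2^2\ge(1-\|p\|_\infty)^2|R|$. The other terms have the form $G(a)^2G(c)G(d)$ with $2a=c+d$. Such a term is negative only when $c$ or $d$ lies outside $R$, so the negative ones have total size $O(\|p\|_\infty\|G\|_1^2)=\widetilde O(D)$. Thus $E(G)\ge Z_0+2|R|^2-\widetilde O(D)$.

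Given $R$, variables at different points remain independent. Direct calculation gives
\[
\EE[G_i(v)\mid R]=G(v),\qquad\EE[G_i(v)G_j(v)\mid R]=-p(v)G(v)\quad(i\ne j).
\]
Solutions with $a=b=c=d$ contribute $O(|R|+M)$ to $\EE[Z\mid R]$. Other solutions with a repeated entry contribute $O(\|p\|_\infty\|G\|_1^2)$. Hence $\EE[Z\mid R]=Z_0+\widetilde O(D)$. Together with \eqref{step1} and $\beta D\le L$, this completes Step~1.

We always have $|\beta Z|\le n^4$. So, for every $R$ as in Step~1,
\begin{equation}\label{dec}
\PP(\beta Z\le-x/4\mid R)\ge n^{-4}.
\end{equation}

Let $\mathcal E$ be the event that $E(f_2)$ and $E(f_3)$ are at most $4^4\max_{A\in\cG}E(A)\la\alpha$. It occurs whenever $R\in\cG$.

\medskip\noindent\textbf{Step 2: outside an event of probability $O(e^{-5x})$, the event $\mathcal E$ implies}
\begin{equation}\label{w}
\|w\|_2^2\la\frac{Mx\alpha}\Lambda\qquad\text{and}\qquad w(v)\ge-\frac{2D}\Lambda\quad\text{for all }v\in[n].
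\end{equation}
Let $N=3n$ and $J=\lceil\Lambda^2\rceil$. Suppose that $J$ distinct frequencies $\xi\in N^{-1}\ZZ/\ZZ$ satisfy $|\hat G_1(\xi)|^2>Mx/\Lambda$. For suitable $\omega_\xi\in\{\pm1,\pm i\}$, the function $\psi(v)=J^{-1}\operatorname{Re}\sum_\xi\omega_\xi e^{-2\pi iv\xi}$ then satisfies
\[
\langle G_1,\psi\rangle\ge\tfrac12\sqrt{Mx/\Lambda}.
\]
There are at most $(4N)^J\le e^x$ such functions. Each has $|\psi|\le1$ and, by orthogonality, $\sum_{v\in[n]}\psi(v)^2\le N/J$. So $\langle G_1,\psi\rangle$ has variance $\la M/\Lambda^2$. Since $\sqrt{Mx/\Lambda}\ge\Lambda x$, inequality \eqref{bern} bounds the probability for each $\psi$ by $e^{-6x}$. We may therefore assume that there are fewer than $J$ such frequencies, and that \eqref{sup} holds.

On $\mathcal E$ we have $\|G_2*\tilde G_3\|_2\le\|\hat G_2\|_4\|\hat G_3\|_4\la\sqrt\alpha$. Parseval's identity in $\ZZ/N\ZZ$ now gives
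\[
\|w\|_2^2\le\frac{Mx}\Lambda\|G_2*\tilde G_3\|_2^2+O\Bigl(\frac JN(Mx)^3\Bigr)\la\frac{Mx\alpha}\Lambda.
\]

For the pointwise bound, condition on $R_2,R_3$ satisfying $\mathcal E$, and let $r=f_2*\tilde f_3\ge0$. For fixed $v$, the variables $f_1(a)r(v-a)$ are independent and nonnegative. Their second moments sum to at most $4\|p\|_\infty\|r\|_2^2\la D^2/M$. We have $M/\Lambda^2\ge\Lambda^2x$, so \eqref{one} with the optimal $\lambda$ shows that, with probability at least $1-e^{-5x}$,
\[
(G_1*r)(v)\ge-D/\Lambda\quad\text{for all }v\in[n].
\]
Expanding $r=(G_2+p)*(\tilde G_3+\tilde p)$ and using \eqref{sup}, we also have
\[
\|w-G_1*r\|_\infty=O\bigl(\|\hat p\|_1Mx+\|p\|_2^2\sqrt{Mx}\bigr)\la D/\Lambda^2.
\]
This proves \eqref{w}.

\medskip\noindent\textbf{Step 3: conclusion.}
Condition on $R_1,R_2,R_3$ satisfying \eqref{w}. Apply \eqref{one} with $\eta_v=w(v)f_4(v)$ and $\lambda=40\beta$. Here $\lambda\eta_v\ge-320\beta D/\Lambda\ge-1$, and
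\[
\lambda^2\sum_v\EE\eta_v^2\le4\lambda^2\|p\|_\infty\|w\|_2^2\la(\beta D)^2x/\Lambda\la x/\Lambda.
\]
So $\beta Z\le-x/4$ has conditional probability at most $e^{-9x}$. With Step~2, this gives $\PP(R\in\cG,\ \beta Z\le-x/4)=O(e^{-5x})$. By \eqref{sup} and \eqref{dec}, the probability in the lemma is $O(n^4e^{-5x})\le e^{-2x}$.
\end{proof}

For the lower bound we need sets on which both the linear and the nonlinear part of $Q$ are small.

\begin{lemma}\label{lower}
There is an absolute constant $C_1$ such that $|\cG_n(\alpha+L^{C_1}D)|\ge\exp(\Phi-L^{C_1})$.
\end{lemma}

\begin{proof}
Let $G=1_R-p$, $Y=X/\beta$ and $W=Q-\alpha-Y$. Thus $Y(R)$ is the derivative of $E$ at $p$ in the direction $G$. Expand $W(R)=\sum_{|I|\le4}c_I\prod_{v\in I}G(v)$. For $|I|\le1$, the contributions of solutions with four distinct entries cancel. Counting the remaining solutions and using $p\la M/n$, we find:
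\begin{itemize}
\item $|c_\emptyset|\la D$, and $|c_I|\la M^2/n$ for $|I|\in\{1,2\}$;
\item for $|I|=3$, $c_I=O(1)$ if $I$ is an arithmetic progression, and $|c_I|\la M/n$ otherwise;
\item for $|I|=4$, $c_I=O(1)$, and $c_I\ne0$ for at most $n^3$ sets $I$.
\end{itemize}
The terms of the expansion are orthogonal, with second moments $\sigma_I^2\le c_I^2\prod_{v\in I}p(v)$. Hence
\[
\EE W(R)^2=\sum_I\sigma_I^2\la D^2+M^5/n^2+M^6/n^2+M^3/n+M^4/n\la D^2.
\]

Let $R^0$ and $R^n$ be independent copies of $R$. Let $R^j$ agree with $R^n$ on $[j]$ and with $R^0$ elsewhere, so that each $R^j$ is distributed as $R$. For $i<j$,
\[
\EE\bigl(W(R^j)-W(R^i)\bigr)^2=2\sum_{I\cap(i,j]\ne\emptyset}\sigma_I^2.
\]
Summed over the dyadic intervals $(i,j]$ of one length, this is at most $8\EE W(R)^2$. Every $(0,j]$ is a disjoint union of dyadic intervals of distinct lengths. As in the Rademacher--Menshov inequality, it follows that
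\[
\EE\max_j|W(R^j)|=O\bigl(L\sqrt{\EE W(R)^2}\bigr)\la D.
\]

The variable $Y(R)$ is a sum of independent centred terms, each bounded by $D_1=\|u\|_\infty/\beta\la D$. Each of the events $Y(R)\le12D_1$ and $Y(R)\ge-12D_1$ has probability at least $1/3$. Indeed, use Chebyshev's inequality if the standard deviation is at most $6D_1$, and the Berry--Esseen theorem otherwise. Consecutive values $Y(R^j)$ differ by at most $D_1$. So with probability at least $1/9$, some $j$ has $|Y(R^j)|\le12D_1$.

By Markov's inequality, with probability at least $1/10$ some $j$ also has $|W(R^j)|\la D$. Therefore
\[
\PP\bigl(|Y(R)|+|W(R)|\la D\bigr)\ge\frac1{10(n+1)}.
\]
Each set in this event has $Q\le\alpha+\widetilde O(D)$, and has probability $e^{-\Phi+\widetilde O(1)}$ by \eqref{prob}. The lemma follows.
\end{proof}

\section{Container lemmas}\label{cont}

We use the hypergraph container method \cite{BMS,ST} in a form that covers sets spanning few edges. The following is the special case of \cite[Corollary~3.6]{ST} in which the parameter $\tau$ there is a small constant.

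\begin{thm}[Saxton and Thomason]\label{STthm}
For every $\eps>0$ there is $\delta_0>0$ with the following property. Let $\cH$ be a $4$-uniform hypergraph with $N$ vertices and $e(\cH)\ge1$ edges, in which each pair of vertices lies in at most $\delta_0e(\cH)/N$ edges. Then there are at most $e^{\eps N}$ vertex sets, each spanning at most $\eps e(\cH)$ edges, such that every set spanning at most $\delta_0e(\cH)$ edges lies in one of them.
\end{thm}

For $\lambda\in[1/2,2]$, let $\phi(\lambda)=\max_{k\in\mathbb N}\log(1+\lambda k)/\sqrt k$. At $\lambda=1$ the unique maximizer is $k=4$. Hence
\begin{equation}\label{phi}
\phi(\lambda)=\tfrac12\log(1+4\lambda)\quad\text{for all $\lambda$ sufficiently close to }1.
\end{equation}

\begin{lemma}\label{inside}
Fix $K\ge1$ and $\lambda\in[1/2,2]$, and let $\alpha=o(n)$. Uniformly over $V\subseteq[n]$ with $E(V)\le Kn$,
\[
\log\sum_{A\in\cG,\ A\subseteq V}\lambda^{|A|}\le(\phi(\lambda)+o(1))\sqrt n.
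\]
\end{lemma}

\begin{proof}
Note that $|V|\le K\sqrt n$. Fix a small $\eta>0$, then a large integer $q$, and then a small $\delta>0$. An \emph{isometry} is a map $v\mapsto\pm v+c$ of $\ZZ$.

\medskip\noindent\textbf{The partition.}
Start with the partition of $V$ into singletons, and call a part \emph{small} if it has at most $q$ elements. Suppose that, for some isometry $g$, there are at least $\delta\sqrt n$ elements $v$ such that $v$ and $g(v)$ lie in different small parts. These pairs form a multigraph on the parts with maximum degree at most $2q$. Choose a matching of size at least $\delta\sqrt n/(4q)$ in it, and merge the matched parts. Repeat for as long as possible. There are at most $4qK/\delta$ rounds, and every part has at most $2q$ elements.

Let $V_0$ be the union of the final small parts, and write $v\sim v'$ for elements of the same part. By construction,
\begin{equation}\label{iso}
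\bigl|\{v\in V_0:g(v)\in V_0,\ g(v)\not\sim v\}\bigr|<\delta\sqrt n\quad\text{for every isometry }g.
\end{equation}

Two distinct elements of a part are related by one of $O(1)$ nonidentity isometries, namely a product of at most $2q$ of those used and their inverses. For a nonidentity isometry $g$ and $A\in\cG$, the number $r=|A\cap g(A)|$ satisfies $r(r-2)\le Q(A)$, so $r=o(\sqrt n)$. Thus deleting $o(\sqrt n)$ elements makes $A$ meet every part at most once. At the cost of a factor $e^{o(\sqrt n)}$, we restrict the sum to sets with this property. For large $q$, the parts that are not small contribute a factor of at most $(1+4q)^{K\sqrt n/q}\le e^{\eta\sqrt n}$. We may therefore also restrict to $A\subseteq V_0$.

\medskip\noindent\textbf{The containers.}
Let $\cH$ be the hypergraph on $V_0$ whose edges are the solutions of $a+b=c+d$ that meet four different parts. It has at most $Kn$ edges, and by \eqref{iso} each pair lies in at most $2\delta\sqrt n$ edges. If $e(\cH)>\eta n$, then Theorem~\ref{STthm} applies with $\eps=\eta/K$, provided $\delta$ is small. It gives at most $e^{\eta\sqrt n}$ sets, each spanning at most $\eta n$ edges, such that every $A$ under consideration lies in one of them. If $e(\cH)\le\eta n$, the single set $V_0$ will do.

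Fix one such set $V_1$. Let $k_1,k_2,\dots$ be the sizes of its nonempty intersections with the parts. The sets $A\subseteq V_1$ contribute at most
\[
\prod_i(1+\lambda k_i)\le\exp\Bigl(\phi(\lambda)\sum_i\sqrt{k_i}\Bigr).
\]
It suffices to show that $\sum_i\sqrt{k_i}\le(1+O(\sqrt\eta))\sqrt n$, with an absolute implied constant.

\medskip\noindent\textbf{The weights.}
Call $(a,c)\in V_1^2$ \emph{good} if $a\not\sim c$ and every $(a',c')\in V_1^2$ with $a'-c'=a-c$ has one entry in the part of $a$ and the other in the part of $c$. There are $O(qK\sqrt n)$ pairs with $a\sim c$. Any other pair that is not good extends to a solution $a+c'=a'+c$ of one of two kinds. Either the solution is an edge of $\cH[V_1]$, or two of its positions hold equivalent elements while the other two hold inequivalent ones. In the second case, the equivalent elements can be chosen in at most $qK\sqrt n$ ways, and they determine an isometry relating the other two. By \eqref{iso}, there are $O(\delta qKn)$ such solutions. For small $\delta$, only $O(\eta n)$ pairs therefore fail to be good.

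For $v\in V_1$, let $k(v)$ be the number of elements of $V_1$ in its part. Put $\omega(v)=k(v)^{-1/2}$ on $V_1$ and $\omega=0$ elsewhere, so that $\|\omega\|_1=\sum_i\sqrt{k_i}$. Let $(a,c)$ be good, let $d=a-c$, and let $r(d)$ count the representations of $d$ as a difference in $V_1$. Map each representation to its entry in the part of $a$. This map is at most two-to-one, and it is injective unless $2d$ is a difference of two equivalent elements. The same holds with $c$ in place of $a$.

It follows that the sum of $\omega(a)\omega(c)$ over good pairs with difference $d$ is always at most $2$, and is at most $1$ for all but $qK\sqrt n$ values of $d$. Take $\ell=\lceil\sqrt\eta\,n\rceil$. The Cauchy--Schwarz argument of Erd\H os and Tur\'an \cite{ET} gives
\[
\frac{\ell^2\|\omega\|_1^2}{n+\ell}\le\|\omega*1_{[\ell]}\|_2^2=\sum_d(\ell-|d|)_+\sum_{a-c=d}\omega(a)\omega(c)\le\ell^2+O(\ell\eta n).
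\]
Thus $\|\omega\|_1^2\le(1+O(\sqrt\eta))n$, as required.
\end{proof}

Let $N_m$ be the number of $m$-element members of $\cG$.

\begin{lemma}\label{dense}
Fix $\eps>0$ and $\lambda\in[1/2,2]$. If $\alpha=O(n/L^4)$, then uniformly for $m\ge\eps\sqrt n$,
\[
N_m\lambda^m\le\exp\bigl((\phi(\lambda)+o(1))\sqrt n\bigr).
\]
\end{lemma}

\begin{proof}
Assume $N_m>0$, and let $\cF$ consist of these $N_m$ sets. Then $m\le3\sqrt n$ and $\Gamma L=M^2L/m^2=o(1)$. Fix a small $\eta<\eps/10$ and then a large constant $t$. Take $k$ from Lemma~\ref{sample} with $k_0=\lceil\eta\sqrt n\rceil$, and put
\[
U=U_k,\qquad\rho=k/(nt),\qquad y=(m-k)\pi_k,\qquad V=\{v:\pi_k(v)>\rho\}.
\]
On $V$ we have $y>(m-k)\rho\ge\eps\eta/(2t)$. By convexity, $E(y)\le\max_{A\in\cF}E(A)=O(n)$. Hence $E(V)\le Kn$ for a constant $K=K(\eps,\eta,t)$.

Split $A$ into $U$, $A_1=A\cap V$ and the remainder $A_2$. Corollary~\ref{light}(b) gives $H(U)=O(\eta\log(1/\eta)\sqrt n)$. By Corollary~\ref{light}(a), both $\EE|A_2|$ and $H(A_2\mid U)$ are at most
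\[
\EE\sum_{v\notin V}y(v)\log\frac e{y(v)}=O\Bigl(m\bigl(\Gamma L+t^{-1/4}\bigr)\log\frac{2et}{\eps\eta}\Bigr)\le\eta\sqrt n,
\]
if $t$ is large enough. In particular, $\EE|A_1|=m-O(\eta\sqrt n)$. Since $A_1\in\cG$ and $A_1\subseteq V$, Jensen's inequality and Lemma~\ref{inside} give
\[
H(A_1\mid U)+\EE|A_1|\log\lambda\le(\phi(\lambda)+o(1))\sqrt n.
\]
Now use $\log N_m\le H(U)+H(A_1\mid U)+H(A_2\mid U)$ and let $\eta\to0$.
\end{proof}

\section{Counting generalized Sidon sets}\label{count}

We first combine the upper bounds, still assuming \eqref{range}. Fix $B\ge C_1+3$ for which Lemma~\ref{fine} holds.

\begin{claim}\label{split}
There are absolute constants $\eps_0,C_2>0$ such that all but at most $e^{\Phi-L^B/2}+e^{\sqrt n/2}$ sets $A\in\cG$ satisfy one of the following:
\begin{enumerate}
\item[\upshape(a)] $X(A)<L^B$;
\item[\upshape(b)] $\alpha\le C_2n/L^4$ and $|A|\ge\eps_0\sqrt n$.
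\end{enumerate}
\end{claim}

\begin{proof}
For $L^B\le x\le M/L^B$, Lemma~\ref{fine} and \eqref{prob} show that at most $e^{\Phi+1-x}$ members of $\cG$ have $X\in[x,x+1]$. So at most $5e^{\Phi-L^B}$ members have $L^B\le X\le M/L^B$. Let $K=12C_0$. By Lemma~\ref{rough}, at most $e^{\Phi-n^{1/3}}$ members of size at most $KM$ have a larger value of $X$.

It remains to consider sizes $m>KM$ with $N_m>0$. Here \eqref{size} forces $M\le\sqrt n$, so $\Phi\ge ML/3$. Corollary~\ref{light}(b) with $k=m$ gives
\[
\log N_m\le m\log(C_0n/m^2)+\Phi/4+o(\sqrt n).
\]
The first term is at most $\sqrt n/5$ if $m\le\eps_0\sqrt n$ and $\eps_0$ is small. It is always at most $\sqrt{C_0n}$, which is at most $\Phi/5$ if $\alpha>C_2n/L^4$ and $C_2$ is large. So at most $\exp(\max\{\Phi,\sqrt n\}/2)$ of these sets fail (b). Adding the bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
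Suppose first that \eqref{range} holds. By \eqref{prob}, at most $e^{\Phi+L^B}$ sets satisfy (a). By Lemma~\ref{dense} with $\lambda=1$, at most $5^{(1/2+o(1))\sqrt n}$ sets satisfy (b). Claim~\ref{split} and Lemma~\ref{disc} now give the upper bound. For $\alpha<n/L^8$ it follows by monotonicity, because $\Phi_n(n/L^8)=o(\sqrt n)$. For $\alpha\ge\alpha_1:=E(\frac121_{[n]})$ it is trivial, because $\Phi_n(\alpha)=n\log2$.

For the lower bound, it suffices to bound $|\cG_n(\alpha)|$ below by each term separately. The first term is supplied by the Sidon sets of Saxton and Thomason \cite{ST2}. It dominates the second when $\alpha\le2n/L^8$. For $2n/L^8\le\alpha\le\alpha_1$, apply Lemma~\ref{lower} with $\alpha'=\alpha-L^{C_1}D$ in place of $\alpha$. This value satisfies \eqref{range}. By concavity, $\Phi_n(\alpha')\ge(1-L^{C_1}/M)\Phi_n(\alpha)$. Hence
\begin{equation}\label{low}
\log|\cG_n(\alpha)|\ge\Phi_n(\alpha)-O(L^{C_1+1}).
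\end{equation}
By monotonicity, \eqref{low} also holds for $\alpha>\alpha_1$. Lemma~\ref{disc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{phase}]
By \eqref{psi} and Lemma~\ref{disc}, for fixed $t>0$,
\[
\Phi_n(t\alpha_c)=\bigl(\tfrac12t^{1/4}\log5+o(1)\bigr)\sqrt n.
\]
So both counting statements follow from Theorem~\ref{main}.

For (i), fix $\eta>0$ and first take $\alpha=(1-\eps)\alpha_c$. The sets satisfying (a), together with the exceptions in Claim~\ref{split}, number at most $5^{(1/2-c)\sqrt n}$ for some $c>0$. Now let $m\ge\eps_0\sqrt n$ and $|m-\frac25\sqrt n|\ge\eta\sqrt n$. By \eqref{phi}, $\phi(e^{\pm s})=\frac12\log5\pm\frac25s+O(s^2)$ for small $s>0$. Lemma~\ref{dense}, with the appropriate sign, gives
\[
\log N_m\le\bigl(\tfrac12\log5-s\eta+O(s^2)+o(1)\bigr)\sqrt n.
\]
Take $s$ small. Then, for some $c'>0$, at most $5^{(1/2-c')\sqrt n}$ members of $\cG$ have size differing from $\frac25\sqrt n$ by $\eta\sqrt n$ or more. This bound passes to every smaller $\alpha$, while $|\cG_n(\alpha)|\ge5^{(1/2-o(1))\sqrt n}$ always. This proves (i).

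For (ii), Claim~\ref{split}, Lemma~\ref{dense} and \eqref{low} show that almost all $A\in\cG_n(\alpha)$ satisfy (a), and hence $\PP(R=A)\ge\exp(-\Phi_n(\alpha)-L^B)$. When $\alpha\ge\alpha_1$, this inequality is trivial because $p=1/2$. An event of probability at most $\exp(-L^{B+1})$ contains at most $\exp(\Phi_n(\alpha)+L^B-L^{B+1})$ such sets. By \eqref{low}, this is $o(|\cG_n(\alpha)|)$.

Finally, let $\alpha=o(n^3)$ and $m_0=(\alpha n/\mu)^{1/4}$. The step function in the proof of Lemma~\ref{disc} shows that $\|p\|_1\le m_0$. By \eqref{psi},
\[
\|p\|_1\log(en/\|p\|_1)\ge\Phi=(1+o(1))m_0\log(n/m_0).
\]
Hence $\|p\|_1=(1+o(1))m_0$. By \eqref{bern}, $|R|$ is within $m_0^{2/3}$ of $\|p\|_1$ with probability at least $1-\exp(-L^{B+1})$. The last assertion follows.
\end{proof}

\section{Concluding remarks}\label{rem}

\noindent\textbf{Remark 1.}
We have not optimized the exponent $C$, and we do not obtain an asymptotic formula for $|\cG_n(\alpha)|$ itself. Above the threshold, our proof shows that only the sets with $X(A)<L^B$ matter. By \eqref{prob}, what is missing is a sufficiently precise joint local estimate for the variables $Y$ and $W$ of Lemma~\ref{lower}.

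\medskip
\noindent\textbf{Remark 2.}
The transition is located only up to a factor $1+o(1)$. To locate it more precisely, one would have to improve the $o(\sqrt n)$ in the first exponent of Theorem~\ref{main}. We do not know the order of this error even when $\alpha=0$.

\end{document}
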